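\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}

\begin{document}
\title[A heat kernel proof for a chemotaxis model]{A heat kernel proof of global existence and uniform boundedness for chemotaxis with signal-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global existence - boundedness - chemotaxis - heat kernel}
\subjclass{35B45 - 35B60 - 35K08 - 35M33 - 35Q92}

\begin{abstract}
Jiang and Lauren\c{c}ot showed that classical solutions to the system $\partial_t u=\Delta(u\gamma(v))$, $v-\Delta v=u$ are global in any dimension, however fast the motility $\gamma$ decays. They also showed that solutions are bounded when $\gamma$ decays like a power of order less than $N/(N-2)$. Both theorems are given a short proof, based on the maximum principle and on Duhamel's formula for the heat equation with constant diffusivity. The proof needs no H\"older estimate of De~Giorgi or Krylov--Safonov type, no theory of non-autonomous evolution operators, and no Moser iteration.
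\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

Let $\Omega\subset\mathbb{R}^N$ be a smooth bounded domain, not necessarily convex, with outward unit normal $\n$. This paper deals with non-negative classical solutions to
\begin{subequations}\label{cp}
\begin{align}
& \partial_t u = \Delta (u \gamma(v)) && \text{in } (0,\infty)\times\Omega\,, \label{cp1} \\
& v-\Delta v = u && \text{in } (0,\infty)\times\Omega\,, \label{cp2} \\
& \nabla (u\gamma(v)) \cdot \n = \nabla v \cdot \n = 0 && \text{on } (0,\infty)\times\partial\Omega\,, \label{cp3} \\
& u(0) = u^{in} && \text{in } \Omega\,. \label{cp4}
\end{align}
\end{subequations}
This is the parabolic-elliptic form of the local sensing model of Keller \& Segel \cite{KS1971}. Cells with density $u$ produce a signal with concentration $v$, which in turn sets their motility $\gamma(v)$.

For $\gamma(\xi)=\xi^{-k}$ with $k<2/(N-2)_+$, bounded solutions were obtained by energy methods in \cite{AY2019}. Fujie \& Jiang \cite{FJ2020} then found a pointwise identity for $\partial_t v$ which prevents $v$ from blowing up in finite time. Passing from a bound on $v$ to a bound on $u$ is the hard part of the problem. It was achieved for all dimensions and general motilities by Jiang \& Lauren\c{c}ot \cite{JL2021}, in three stages. They show that $v$ lies in a parabolic De~Giorgi class and is thus H\"older continuous. They next bound $v$ in $W^{2,p}(\Omega)$ through Amann's theory of evolution operators in interpolation spaces, and they finish with a bootstrap argument. Their time-independent bound on $v$ requires further $L^p$-estimates and an Alikakos--Moser iteration.

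The shortest global existence proof known to us is that of Fujie \& Senba \cite{FS2022}, written for the fully parabolic system. It has the same three stages, and quotes for them a H\"older estimate of Krylov--Safonov type up to the boundary, Tanabe's theory of evolution operators, and Moser's iteration. This scheme is also followed in \cite{JLZ2022,XJ2023,JL2024}. More recently, Sun \& Jiang \cite{SJ2026} bounded $u$ directly in a model with indirect signal production, using a formula for $\partial_t v$ which is specific to that model.

\medskip

Our purpose is to prove the two theorems of \cite{JL2021} without any of these tools. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The assumptions are
\begin{equation}\label{ini}
u^{in}\in C(\bar\Omega)\,,\qquad u^{in}\ge 0\,,\qquad u^{in}\not\equiv 0\,,
\end{equation}
and
\begin{equation}\label{A0}
\gamma\in C^3((0,\infty))\,,\qquad \gamma>0\,,\qquad \sup_{[\xi,\infty)}\gamma<\infty \;\text{ for all }\; \xi>0\,. \tag{A0}
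\end{equation}

\begin{theorem}\label{TH1}
Let $N\ge 2$ and assume \eqref{ini} and \eqref{A0}. There is exactly one non-negative classical solution $(u,v)\in \big(C([0,\infty)\times\bar\Omega)\cap C^{1,2}((0,\infty)\times\bar\Omega)\big)^2$ to \eqref{cp}.
\end{theorem}

The second theorem concerns motilities with algebraic decay.

\begin{theorem}\label{TH2}
Let $N\ge 3$ and assume \eqref{ini} and \eqref{A0}. Suppose also that
\begin{equation}\label{decay}
\liminf_{\xi\to\infty}\xi^k\gamma(\xi)>0 \quad\text{and}\quad \limsup_{\xi\to\infty}\xi^l\gamma(\xi)<\infty
\end{equation}
for some $k\ge l\ge 0$ with $k<N/(N-2)$ and $k-l<2/(N-2)$. Then, for some $C$ depending only on $N$, $\Omega$, $\gamma$, and $u^{in}$, the solution given by Theorem~\ref{TH1} satisfies
\begin{equation*}
\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\le C\,,\qquad t\ge 0\,.
\end{equation*}
\end{theorem}

\begin{remark}
These are Theorems~1.1 and~1.2 of \cite{JL2021}. The latter also assumes $\gamma'\le 0$, which our proof does not use. That monotonicity can be dispensed with is already known, see \cite{XJ2023} and the introduction of \cite{JL2024}.
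\end{remark}

Let us describe the argument. Let $P_s=e^{s\Delta}$ be the Neumann heat semigroup. By the identity of \cite{FJ2020}, for every \emph{constant} $\lambda>0$,
\begin{equation*}
\partial_t v-\lambda\Delta v=(\lambda-\gamma(v))u+O(v)\,.
\end{equation*}
Since $u\ge 0$, the main term has a sign whenever $\lambda$ lies outside the range of $\gamma(v)$. Suppose that $v$ is bounded. We write Duhamel's formula once with $\lambda=a$ below that range and once with $\lambda=b$ above it. Combining the two shows that, for a fixed point $(t,x)$,
\begin{equation*}
E(s)=\int_0^s [P_{br}u(t-r)](x)\rd r \quad\text{satisfies}\quad E(s)\le Cs\,(E'(s)+1)\,.
\end{equation*}
Hence $E(s)\le Cs^\alpha$ for some $\alpha>0$. On the other hand, if $u$ reaches a new maximum $M$ at $(t,x)$, then the integrand stays of order $M$ for a time of order $1/M$. Thus $1\le CM^{-\alpha}$, and $u$ is bounded. The time-independent bound on $v$ needed for Theorem~\ref{TH2} comes from a third use of the same Duhamel formula, with $\lambda$ of order $(\max v)^{-k}$.

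Several ingredients are borrowed. Comparison with constant-coefficient heat equations under a sign condition is used for other systems by Fellner, Morgan \& Tang \cite{FMT2020}. It is also used by Bouton, Desvillettes \& Dietert \cite{BDD2025}, whose work is the closest in method. They deduce H\"older continuity from it by iterating a local decay of oscillation, whereas here a single differential inequality suffices. Closing a sup-norm estimate by interpolation and a small gain in scaling is in the spirit of Kanel' \cite{Ka1990} and of \cite{FMT2020}. Monotone quantities weighted by a backward heat kernel are familiar from \cite{GK1985,St1988}. Lemma~\ref{lem.LY} is the inequality of Li \& Yau \cite{LY1986}, with a weight to handle the boundary as in \cite{Ch1990,Wa1997}; we include its short proof. Finally, \eqref{sub} is a variant of \cite[Lemma~4.2]{JL2021}. What appears to be new is the differential inequality for $E$ and the way it bounds $u$, together with the proof of Proposition~\ref{prop.v} without iteration.

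Section~\ref{sec2} states the results that we quote, namely local well-posedness and the basic properties of the Neumann heat kernel. It then derives the kernel estimates we need. Theorem~\ref{TH1} is proved in Section~\ref{sec3} and Theorem~\ref{TH2} in Section~\ref{sec4}.

%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}
%%%%%%%%%%%%%%%%

As in the earlier proofs, we start from the standard local theory. It comes from the fixed point argument of \cite[Lemma~3.1]{AY2019} and is quoted in the following form in \cite[Section~2]{JL2021}.

\begin{theorem}\label{local}
Assume \eqref{ini} and \eqref{A0}. Then \eqref{cp} has a unique maximal non-negative classical solution $(u,v)\in \big(C([0,\Tm)\times\bar\Omega)\cap C^{1,2}((0,\Tm)\times\bar\Omega)\big)^2$, where $0<\Tm\le\infty$. If $\Tm$ is finite, then $u$ is unbounded on $[0,\Tm)\times\bar\Omega$.
\end{theorem}

From now on $(u,v)$ is this solution and $v^{in}\triangleq v(0)$. Integrating \eqref{cp1} gives $\|u(t)\|_1=\|u^{in}\|_1$.

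Let $p(s,x,y)$ be the Neumann heat kernel of $\Omega$, so that $P_sf(x)=\int_\Omega p(s,x,y)f(y)\rd y$. We use the following classical facts \cite{Da1989,It1992}. The kernel is smooth and positive on $(0,\infty)\times\bar\Omega\times\bar\Omega$, symmetric in $(x,y)$, and solves the heat equation with the Neumann condition. The family $(P_s)_{s\ge0}$ is a strongly continuous semigroup on $C(\bar\Omega)$, and
\begin{equation}\label{res}
\int_\Omega p(s,x,y)\rd y=1\,,\qquad (I-\Delta)^{-1}=\int_0^\infty e^{-s}P_s\rd s\,.
\end{equation}
In Section~\ref{sec4} only, we also use the bound \cite[Section~2.4]{Da1989}
\begin{equation}\label{ultra}
p(s,x,y)\le C\big(1+s^{-N/2}\big)\,,\qquad s>0\,.
\end{equation}
In the present section, $C$ and $C_0$ depend only on $\Omega$.

\begin{lemma}\label{lem.LY}
There is $\nu>0$, depending only on $\Omega$, such that every positive solution $h\in C^\infty((0,1]\times\bar\Omega)$ to $\partial_sh=\Delta h$ with $\nabla h\cdot\n=0$ satisfies
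\begin{equation}\label{LY}
\frac{|\nabla h|^2}{4h}\le \partial_s h+\frac{\nu}{s}\,h \quad\text{in } (0,1]\times\bar\Omega\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=\log h$, so that $\partial_sf=\Delta f+|\nabla f|^2$. Pick $\rho\in C^\infty(\bar\Omega)$ with $\rho=0$ and $\nabla\rho=\n$ on $\partial\Omega$, and set
\begin{equation*}
\kappa\triangleq2\|D^2\rho\|_\infty\,,\qquad \omega\triangleq\tfrac12-\tfrac14\sin(2\kappa\rho)\in\big[\tfrac14,\tfrac34\big]\,,\qquad Q\triangleq\omega|\nabla f|^2-\partial_sf\,.
\end{equation*}
It suffices to show that $Q\le\nu/s$.

On $\partial\Omega$, we differentiate $\nabla f\cdot\nabla\rho=0$ along the tangent vector $\nabla f$ and find
\begin{equation*}
\nabla|\nabla f|^2\cdot\n=-2D^2\rho(\nabla f,\nabla f)\le\kappa|\nabla f|^2\,.
\end{equation*}
Since $\nabla\omega\cdot\n=-\kappa\omega$ and $\nabla\partial_sf\cdot\n=0$, it follows that $\nabla Q\cdot\n\le0$ on $\partial\Omega$.

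Let $\mathcal{L}\triangleq\partial_s-\Delta-2\nabla f\cdot\nabla$. Differentiating the equation for $f$ gives $\mathcal{L}\partial_sf=0$ and $\mathcal{L}|\nabla f|^2=-2|D^2f|^2$. By Young's inequality,
\begin{align*}
\mathcal{L}Q&=-2\omega|D^2f|^2-4D^2f(\nabla f,\nabla\omega)-(\Delta\omega+2\nabla f\cdot\nabla\omega)|\nabla f|^2\\
&\le-\tfrac14|D^2f|^2+C\big(|\nabla f|^2+|\nabla f|^3\big)\,.
\end{align*}
Moreover, $-\Delta f=Q+(1-\omega)|\nabla f|^2$. Wherever $Q\ge0$, we therefore have $N|D^2f|^2\ge(\Delta f)^2\ge Q^2+|\nabla f|^4/16$, and hence
\begin{equation*}
\mathcal{L}Q\le C_0-\frac{Q^2}{4N}\,.
\end{equation*}
Choose $\nu>0$ with $\nu^2\ge4N(\nu+C_0)$. For $\delta\in(0,1)$, consider $Z\triangleq Q-\nu/(s-\delta)$ on $(\delta,1]\times\bar\Omega$, a set on which $\nabla f$ is bounded. The function $Z$ is negative for $s$ close to $\delta$, satisfies $\nabla Z\cdot\n\le0$, and satisfies $\mathcal{L}Z\le0$ wherever $Z\ge0$. The maximum principle gives $Z\le0$, and we let $\delta\to0$.
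\end{proof}

\begin{corollary}\label{cor.heat}
For $0<r\le s\le1$, $x\in\bar\Omega$, $f\in C(\bar\Omega)$, and $g$ Lipschitz continuous on $\bar\Omega$,
\begin{align}
P_rf&\le(s/r)^\nu P_sf\qquad\text{if } f\ge0\,,\label{H1}\\
\|\nabla P_sf\|_\infty&\le Cs^{-1/2}\|f\|_\infty\,,\label{H2}\\
\int_\Omega|\Delta_yp(s,x,y)|\,|g(y)|\rd y&\le C\big(s^{-1}|g(x)|+s^{-1/2}\|\nabla g\|_\infty\big)\,.\label{H3}
\end{align}
\end{corollary}

\begin{proof}
Lemma~\ref{lem.LY} applies to $p$ in either space variable. In particular $\partial_sp\ge-\nu p/s$, so that $s^\nu p$ is non-decreasing in $s$. This is \eqref{H1}.

We next integrate \eqref{LY} in $y$, using $\int_\Omega p\rd y=1$ and $\int_\Omega\partial_sp\rd y=0$. With $\nabla$ standing for either $\nabla_x$ or $\nabla_y$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\int_\Omega|\nabla p|\rd y\le\Big(\int_\Omega\frac{|\nabla p|^2}{p}\rd y\Big)^{1/2}\le2\sqrt{\nu/s}\,.
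\end{equation*}
The bound for $\nabla_x$ gives \eqref{H2}. The bound for $\nabla_y$ shows that $G(s)\triangleq [P_s|g|](x)$ satisfies
\begin{equation*}
G'(s)=-\int_\Omega\nabla_yp\cdot\nabla|g|\rd y\le2\sqrt{\nu/s}\,\|\nabla g\|_\infty\,,\qquad G(s)\le|g(x)|+4\sqrt{\nu s}\,\|\nabla g\|_\infty\,.
\end{equation*}
Since $|\Delta_yp|=|\partial_sp|\le\partial_sp+2\nu p/s$, the left-hand side of \eqref{H3} is at most $G'(s)+2\nu G(s)/s$, and \eqref{H3} follows.
\end{proof}

We end this section with three consequences of the elliptic equation \eqref{cp2}.

\begin{lemma}\label{lem.ell}
There is $v_*>0$, depending only on $\Omega$ and $\|u^{in}\|_1$, such that at every time in $[0,\Tm)$,
\begin{align}
&v_*\le v\le\|u\|_\infty\,,\label{E1}\\
&P_rv-P_sv=\int_r^sP_\sigma(u-v)\rd\sigma\,, && 0\le r\le s\,,\label{E2}\\
&\|\nabla v\|_\infty\le C\big(s^{-1/2}\|v\|_\infty+s^{1/2}\|u\|_\infty\big)\,, && 0<s\le1\,.\label{E3}
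\end{align}
\end{lemma}

\begin{proof}
By \eqref{res}, $P_sv=e^s\int_s^\infty e^{-\sigma}P_\sigma u\rd\sigma$. Taking $s=0$ gives \eqref{E1} with $v_*=e^{-2}\|u^{in}\|_1\min_{[1,2]\times\bar\Omega\times\bar\Omega}p$. Differentiating in $s$ gives \eqref{E2}. For \eqref{E3}, take $r=0$ in \eqref{E2} and use \eqref{H2} and $|u-v|\le\|u\|_\infty$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Global Existence of Classical Solutions}\label{sec3}
%%%%%%%%%%%%%%%%

We set $K_*\triangleq\sup_{[v_*,\infty)}\gamma$, which is finite by \eqref{A0}, and $\varphi\triangleq(I-\Delta)^{-1}[u\gamma(v)]$.

\subsection{A time-dependent upper bound for $v$}

The identity in \eqref{key} and the bound \eqref{exp} below go back to \cite{FJ2020}.

\begin{lemma}\label{lem.key}
In $(0,\Tm)\times\bar\Omega$,
\begin{gather}
\partial_tv+u\gamma(v)=\varphi\,,\qquad 0\le\varphi\le K_*v\,,\label{key}\\
v\le e^{K_*t}\|v^{in}\|_\infty\,.\label{exp}
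\end{gather}
Furthermore, for every $\lambda>0$ and $0\le s\le t<\Tm$,
\begin{equation}\label{duh}
v(t)=P_{\lambda s}v(t-s)+\int_0^sP_{\lambda r}\big[(\lambda-\gamma(v))u+\varphi-\lambda v\big](t-r)\rd r\,.
\end{equation}
\end{lemma}

\begin{proof}
The image of \eqref{cp1} under $(I-\Delta)^{-1}$ is the identity in \eqref{key}. This operator preserves order and $0\le u\gamma(v)\le K_*u$, so that $0\le\varphi\le K_*v$. Thus $\partial_tv\le K_*v$, which gives \eqref{exp}. Finally, since $\Delta v=v-u$, the bracket in \eqref{duh} equals $\partial_tv-\lambda\Delta v$, and \eqref{duh} is Duhamel's formula.
\end{proof}

\subsection{A Morrey-type estimate for $u$}

From here through Proposition~\ref{prop.u}, we assume that there is a number $v^*$ such that
\begin{equation}\label{vb}
v\le v^*\quad\text{in }[0,\Tm)\times\bar\Omega\,,
\end{equation}
where $\Tm$ may be finite or infinite. With $a\triangleq\min_{[v_*,v^*]}\gamma$ and $b\triangleq K_*+1$, we then have
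\begin{equation}\label{ab}
0<a\le\gamma(v)\le b-1\,,\qquad 0\le\varphi\le bv^*\,.
\end{equation}
By continuity, we may fix $t_0\in(0,\Tm)$ such that
\begin{equation}\label{t0}
bt_0\le1\qquad\text{and}\qquad u\le2\|u^{in}\|_\infty\;\text{ in }[0,t_0]\times\bar\Omega\,.
\end{equation}
In the rest of this section, constants depend only on $\Omega$, $\gamma$, $u^{in}$, and $v^*$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem.morrey}
There are $\alpha>0$ and $C_1>0$ such that, for all $(t,x)\in(t_0,\Tm)\times\bar\Omega$,
\begin{equation*}
E(s)\triangleq\int_0^s[P_{br}u(t-r)](x)\rd r\le C_1s^\alpha\,,\qquad 0<s\le t_0\,.
\end{equation*}
\end{lemma}

\begin{proof}
All functions are evaluated at $x$. We use \eqref{duh} first with $\lambda=b$ and then with $\lambda=a$. By \eqref{ab} and the non-negativity of $u$,
\begin{align}
E(s)&\le v(t)-P_{bs}v(t-s)+bv^*s\,,\label{up}\\
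v(t)&\le P_{as}v(t-s)+bv^*s\,.\label{down}
\end{align}
Since $bs\le1$, it follows from \eqref{E2} and \eqref{H1} that
\begin{equation}\label{gap}
P_{as}v(t-s)-P_{bs}v(t-s)\le\int_{as}^{bs}P_\sigma u(t-s)\rd\sigma\le bs\Big(\frac ba\Big)^\nu P_{bs}u(t-s)\,.
\end{equation}
Now $P_{bs}u(t-s)=E'(s)\ge0$. Adding \eqref{up}, \eqref{down}, and \eqref{gap}, we obtain
\begin{equation*}
E(s)\le b(b/a)^\nu sE'(s)+2bv^*s\,.
\end{equation*}
Hence $F(s)\triangleq E(s)+s$ satisfies $\alpha F(s)\le sF'(s)$, where $1/\alpha\triangleq b(b/a)^\nu+2bv^*+1$. In other words, $s^{-\alpha}F(s)$ is non-decreasing on $(0,t_0]$. By \eqref{t0} and \eqref{up}, $F(t_0)\le2v^*+1$. Therefore $E(s)\le(2v^*+1)(s/t_0)^\alpha$.
\end{proof}

\subsection{$L^\infty$-estimate for $u$}

We now bound the heat averages of $u$ from below shortly before it reaches a maximum. To do so, we freeze the coefficient $\gamma(v)$ at the maximum point.

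\begin{lemma}\label{lem.peak}
There is $\varepsilon\in(0,t_0]$ with the following property. Let $(t,x)\in(t_0,\Tm)\times\bar\Omega$ be such that $M\triangleq u(t,x)=\max_{[0,t]\times\bar\Omega}u\ge1$, and let $\lambda\triangleq\gamma(v(t,x))$. Then
\begin{equation*}
U(s)\triangleq[P_{\lambda s}u(t-s)](x)\ge\frac M2\,,\qquad 0\le s\le\frac{\varepsilon}{M}\,.
\end{equation*}
\end{lemma}

\begin{proof}
In $(0,t]\times\bar\Omega$, both $u\gamma(v)$ and $\varphi$ take their values in $[0,bM]$. By \eqref{key}, and by \eqref{E3} with $s=1/M$,
\begin{equation*}
|\partial_tv|\le bM\quad\text{and}\quad|\nabla v|\le C\sqrt M\qquad\text{in }(0,t]\times\bar\Omega\,.
\end{equation*}
Let $0<s\le t_0/M$. As $\gamma'$ is bounded on $[v_*,v^*]$, the function $g_s(y)\triangleq\lambda-\gamma(v(t-s,y))$ satisfies
\begin{equation}\label{gs}
|g_s(x)|\le CMs\,,\qquad\|\nabla g_s\|_\infty\le C\sqrt M\,.
\end{equation}
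Both $p$ and $u\gamma(v)$ satisfy the Neumann condition. Hence \eqref{cp1} and Green's formula give
\begin{align*}
U'(s)&=\int_\Omega\Big[\lambda\Delta_yp(\lambda s,x,y)\,u(t-s,y)-p(\lambda s,x,y)\,\Delta\big(u\gamma(v)\big)(t-s,y)\Big]\rd y\\
&=\int_\Omega\Delta_yp(\lambda s,x,y)\,g_s(y)\,u(t-s,y)\rd y\,.
\end{align*}
Here $0\le u\le M$, $as\le\lambda s\le1$, and $Ms\le1$. We thus infer from \eqref{H3} and \eqref{gs} that
\begin{equation*}
|U'(s)|\le CM\big(M+\sqrt{M/s}\big)\le C_2M^{3/2}s^{-1/2}\,.
\end{equation*}
Since $U$ is continuous at $s=0$ with $U(0)=M$, we conclude that $U(s)\ge M\big(1-2C_2\sqrt{Ms}\big)$. The claim follows with $\varepsilon\triangleq\min\{t_0,(4C_2)^{-2}\}$.
\end{proof}

\begin{proposition}\label{prop.u}
If \eqref{vb} holds, then $u\le C$ in $[0,\Tm)\times\bar\Omega$.
\end{proposition}

\begin{proof}
Let $T\in(0,\Tm)$ and let $(t,x)$ be a point where $u$ attains its maximum $M$ over $[0,T]\times\bar\Omega$. We may assume that $M>\max\{1,2\|u^{in}\|_\infty\}$, so that $t>t_0$ by \eqref{t0}. With $\lambda=\gamma(v(t,x))\in[a,b]$, Lemma~\ref{lem.peak} and \eqref{H1} give
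\begin{equation*}
\frac M2\le[P_{\lambda s}u(t-s)](x)\le\Big(\frac ba\Big)^\nu[P_{bs}u(t-s)](x)\,,\qquad0<s\le\frac\varepsilon M\,.
\end{equation*}
We integrate over $(0,\varepsilon/M)$ and apply Lemma~\ref{lem.morrey} to find
\begin{equation*}
\frac\varepsilon2\le C_1\Big(\frac ba\Big)^\nu\Big(\frac\varepsilon M\Big)^\alpha\,.
\end{equation*}
This bounds $M$ independently of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
Suppose that $\Tm<\infty$. By \eqref{exp}, condition \eqref{vb} holds with $v^*=e^{K_*\Tm}\|v^{in}\|_\infty$. Then $u$ is bounded by Proposition~\ref{prop.u}, which contradicts Theorem~\ref{local}. Hence $\Tm=\infty$. Uniqueness is part of Theorem~\ref{local}.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Uniform-in-time Boundedness of Classical Solutions}\label{sec4}
%%%%%%%%%%%%%%%%

We now work under the assumptions of Theorem~\ref{TH2}. Constants depend only on $N$, $\Omega$, $u^{in}$, and $\gamma$, together with its exponents $k$ and $l$. Since Proposition~\ref{prop.u} allows $\Tm=\infty$, only a bound on $v$ is missing.

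\begin{proposition}\label{prop.v}
There is $v^*>0$ such that $v\le v^*$ in $[0,\infty)\times\bar\Omega$.
\end{proposition}

\begin{proof}
Both $k-l$ and $k-1$ are smaller than $2/(N-2)$. We can therefore pick $\theta\in[0,1)$ with $\theta\le l$ and
\begin{equation*}
\beta\triangleq\frac{(k-\theta)(N-2)}{2}\in[0,1)\,.
\end{equation*}
Indeed, we take $\theta=l$ if $l<1$, and $\theta$ close to $1$ otherwise. By \eqref{decay} and the continuity and positivity of $\gamma$, there are $c_1,c_2>0$ such that
\begin{equation}\label{pow}
c_1\xi^{-k}\le\gamma(\xi)\le c_2(1-\theta)\xi^{-\theta}\,,\qquad\xi\ge v_*\,.
\end{equation}
The function $v^{1-\theta}$ satisfies the Neumann condition and, by \eqref{cp2},
\begin{equation*}
(I-\Delta)v^{1-\theta}=(1-\theta)v^{-\theta}u+\theta v^{1-\theta}+\theta(1-\theta)v^{-1-\theta}|\nabla v|^2\ge\frac{u\gamma(v)}{c_2}\,.
\end{equation*}
Applying $(I-\Delta)^{-1}$ gives
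\begin{equation}\label{sub}
\varphi\le c_2v^{1-\theta}\,.
\end{equation}
Next, since $N\ge3$, it follows from \eqref{res}, \eqref{ultra}, and the conservation of mass that, at every time,
\begin{equation}\label{smooth}
P_\sigma v=\int_0^\infty e^{-r}P_{\sigma+r}u\rd r\le C\big(1+\sigma^{-(N-2)/2}\big)\,,\qquad\sigma>0\,.
\end{equation}

Now let $T>0$ and let $(t,x)$ be a point where $v$ attains its maximum $V$ over $[0,T]\times\bar\Omega$. We use \eqref{duh} with
\begin{equation*}
\lambda\triangleq c_1V^{-k}\,,\qquad s\triangleq\min\Big\{t,\frac{V^\theta}{2c_2}\Big\}\,.
\end{equation*}
By \eqref{pow}, $\lambda\le\gamma(v)$ in $[0,T]\times\bar\Omega$. Together with \eqref{sub}, this shows that the bracket in \eqref{duh} is at most $c_2V^{1-\theta}$. Consequently,
\begin{equation*}
V\le[P_{\lambda s}v(t-s)](x)+c_2sV^{1-\theta}\le[P_{\lambda s}v(t-s)](x)+\frac V2\,.
\end{equation*}
If $s=t$, then $V\le2\|v^{in}\|_\infty$. Otherwise $\lambda s=c_1V^{\theta-k}/(2c_2)$, and \eqref{smooth} gives $V\le C(1+V^\beta)$. As $\beta<1$, in both cases $V$ is bounded independently of $T$.
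\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
By Proposition~\ref{prop.v}, condition \eqref{vb} holds with $\Tm=\infty$. Proposition~\ref{prop.u} then bounds $u$ in $[0,\infty)\times\bar\Omega$, and \eqref{E3} with $s=1$ bounds $\nabla v$.
\end{proof}

%%%%%%%%%%%%%%%%
\end{document}
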